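\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FO}{\mathrm{FO}^2}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Xc}{\mathsf{X}^{c}}
\newcommand{\Yc}{\mathsf{Y}^{c}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Fc}{\mathsf{F}^{c}}
\newcommand{\Same}{\mathcal{S}}
\newcommand{\Prev}{\mathcal{P}}
\newcommand{\pad}{\mathit{pad}}

\title{Limits of Walking Automata and Fixpoint Logic on Data Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle several questions about formalisms that navigate in data words. We show that two-variable first-order logic is not captured by nondeterministic data walking automata, nor by their Boolean combinations. This answers a question of Manuel, Muscholl and Puppis. We also prove three results about the $\mu$-calculus on data words of Colcombet and Manuel: (a)~its $\nu$-fragment is strictly weaker than data automata, which can even recognize a language outside the full calculus; (b)~the hierarchy of bounded-reversal formulas is strict at every level; and (c)~bounded-reversal formulas cannot compare the data values of neighbouring positions, unless this test is built in. No complexity-theoretic assumptions are used.
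\end{abstract}

\section{Introduction}

In a data word, each position carries a label from a finite alphabet and a data value from an infinite set. Data values can only be compared for equality. A data word can therefore be seen as a graph with two kinds of edges: one leads to the next position, and the other leads to the next position with the same data value. Boja\'nczyk, David, Muscholl, Schwentick and Segoufin~\cite{BDMSS} proved that two-variable first-order logic, $\FO$, is decidable on data words. Their proof translates formulas into \emph{data automata}, which guess a labelling of the graph and check it along both kinds of edges.

Data automata are not closed under complement, and they can recognize NP-complete languages~\cite{BS}. It is natural to ask how much of their power survives if guessing a labelling is replaced by moving around the graph. Two formalisms of this kind have been proposed.

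The first is the \emph{data walking automaton} of Manuel, Muscholl and Puppis~\cite{MMP}, a finite automaton whose head follows edges in either direction. These automata translate into data automata, and their inclusion problem is decidable. The authors ask whether they capture $\FO$, and whether they are closed under complement.

The second is the \emph{$\mu$-calculus on data words} of Colcombet and Manuel~\cite{CM14,CM15}. The full calculus is undecidable, but it has a chain of decidable fragments:
\[
\FO \ \subsetneq\ \text{Data LTL} \ \subsetneq\ \mathrm{BMA} \ \subsetneq\ \BR \ \subsetneq\ \text{$\nu$-fragment} \ \subseteq\ \text{data automata}.
\]
Formulas of BMA switch boundedly often between the two kinds of edges, formulas of BR switch boundedly often between the two directions, and the $\nu$-fragment uses greatest fixpoints only. The last inclusion is the only one not shown to be strict in~\cite{CM15}. It is strict if $\mathrm P\neq\mathrm{NP}$, because a fixed formula can be evaluated in polynomial time.

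We prove the following results.
\begin{enumerate}
\item Some $\FO$ language is not a Boolean combination of languages of nondeterministic data walking automata. Moreover, the complement of a language recognized by such an automaton need not be recognized by one, even if it is definable in $\FO$ (Theorem~\ref{thm:walking}).
\item Some language recognized by a data automaton is not definable in the full $\mu$-calculus (Theorem~\ref{thm:mu}). So the last inclusion above is strict, unconditionally.
\item Each additional reversal makes BR more expressive (Theorem~\ref{thm:hierarchy}). The corresponding statement for BMA is the main result of~\cite{CM15}; we know of no earlier one for BR.
\item The calculus has built-in tests for equality of neighbouring data values. Colcombet and Manuel ask whether these can be defined in BR from the other operators~\cite[Sec.~3]{CM14}. They cannot (Theorem~\ref{thm:neighbours}). The stronger conjecture made there, that the negated tests cannot be defined in the $\nu$-fragment, remains open.
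\end{enumerate}

The first result comes from a dimension count. We build a data word from two identical ladders, and exchange some of their rungs. An accepting run survives the exchange if the set of exchanged rungs solves a homogeneous linear system over the two-element field. The number of equations depends only on the automaton, while the number of unknowns grows with the word. Twisting a double cover is familiar from the construction of Cai, F\"urer and Immerman~\cite{CFI}. On complementation, the closest work is that of Martynova and Okhotin~\cite{MO}, who proved that nondeterministic tree-walking automata are not closed under complement. Together with the encoding of trees in~\cite{MMP}, their theorem offers another route to non-closure on data words. Our proof is independent of theirs, and what it adds is the statement about $\FO$.

For the second and third results we cut a data word in two and bound the information that crosses the cut. Neven, Schwentick and Vianu~\cite{NSV} used this method for register automata, and they also encoded families of sets by blocks of data values. The third result reduces to pointer chasing~\cite{PS,NW}. The fourth is an adversary argument.

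Section~\ref{sec:words} fixes notation. In Section~\ref{sec:walking} we define walking automata and state our result about them, which is proved in Section~\ref{sec:twisting}. Section~\ref{sec:mu} compares the $\mu$-calculus with data automata. Sections~\ref{sec:hierarchy} and~\ref{sec:neighbours} concern bounded reversals.

\section{Data words}\label{sec:words}

Fix an infinite set $\mathbb A$ of \emph{data values}. A \emph{data word} over a finite set of labels $\Sigma$ is a nonempty word over $\Sigma\times\mathbb A$. A \emph{class} is a maximal set of positions with the same data value. There are four \emph{moves}, which are partial functions on positions:
\begin{itemize}
\item the \emph{global moves} $\X$ and $\Y$ lead to the next and the previous position;
\item the \emph{class moves} $\Xc$ and $\Yc$ lead to the next and the previous position of the same class.
\end{itemize}
We call $\X,\Xc$ \emph{forward} and $\Y,\Yc$ \emph{backward}. A \emph{local test} is one of the following properties of a position: it has a given label; a given move is defined; the next position has the same data value; the previous position has the same data value. The last two tests are denoted by $\Same$ and $\Prev$. The \emph{view} of a position is the set of local tests that it satisfies.

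The logic $\FO$ quantifies over positions, using two variables which may be reused. It has predicates for the labels, the order $x<y$, and equality of data values $x\sim y$. We will not need a successor predicate.

A \emph{data automaton} consists of a nondeterministic letter-to-letter transducer, which reads the labels and the outcomes of the test $\Same$, and a finite automaton over the output alphabet. It accepts a data word if the transducer has an output such that the finite automaton accepts its restriction to each class.

\begin{example}\label{ex:disjoint}
Let $\Sigma=\{a,b,\#\}$. An \emph{$a$-block} is a maximal nonempty interval of positions labelled $a$, and likewise for $b$. Let $L_{\mathrm{disj}}$ consist of the data words in which some $a$-block and some $b$-block have no data value in common. This language is recognized by a data automaton. The transducer outputs $1$ on one $a$-block, $2$ on one $b$-block, and $0$ elsewhere. The finite automaton checks that a class does not contain both $1$ and $2$.
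\end{example}

\section{Walking automata}\label{sec:walking}

\begin{definition}[Data walking automaton~\cite{MMP}]
A \emph{(nondeterministic) data walking automaton} has a finite set of states, with subsets of initial and accepting states, and a set of transitions
\[
(\text{source state},\ \text{view},\ \text{move or ``stay''},\ \text{target state}).
\]
A \emph{configuration} is a state together with a position. A transition can be applied if its source state and view match the configuration and its move is defined. A data word is accepted if some run leads from an initial state at the first position to an accepting state.
\end{definition}

\begin{example}\label{ex:linked}
Let $\Sigma=\{a,b,\#\}$. Call a position \emph{linked} if it lies in the longest prefix without $\#$, and its data value occurs in the longest suffix without $\#$. This property of $x$ is defined in $\FO$ by
\[
\neg\exists y\,\big(y\le x\wedge \#(y)\big)\ \wedge\ \exists y\,\Big(y\sim x\wedge\neg\exists x\,\big(y\le x\wedge\#(x)\big)\Big).
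\]
Hence the following languages are definable in $\FO$:
\begin{align*}
L_{\mathrm{none}}&=\{w: \text{$w$ has no linked position}\},\\
L_{\mathrm{last}}&=\{w: \text{$w$ has a linked position, and the last one has label $a$}\}.
\end{align*}
The complement of $L_{\mathrm{none}}$ is recognized by a data walking automaton. It walks right for a while without meeting $\#$, makes any number of moves $\Xc$, and then walks to the end of the word without meeting $\#$.
\end{example}

Our first result is about these two languages.

\begin{theorem}\label{thm:walking}
The language $L_{\mathrm{none}}$ is not recognized by any data walking automaton. The language $L_{\mathrm{last}}$ is not a Boolean combination of languages recognized by data walking automata.
\end{theorem}

The plan is to show that linked positions can be added to a suitable word, within any sufficiently large range, without destroying given accepting runs. Doing this once proves the first statement. Doing it repeatedly gives words that alternate between $L_{\mathrm{last}}$ and its complement, while the sets of automata accepting them form an increasing chain. For a fixed finite family of automata, such a chain can only grow a bounded number of times.

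\section{Twisting}\label{sec:twisting}

Let $u\in\{a,b\}^N$ with $N\ge2$, and let $T\subseteq\{1,\ldots,N\}$. We define a data word $w(u,T)$ whose sequence of labels is
\[
\underbrace{u}_{(0,0)}\ \#\ \underbrace{u}_{(0,1)}\ \#\ \underbrace{u}_{(1,0)}\ \#\ \underbrace{u}_{(1,1)}.
\]
The four copies of $u$ are indexed by pairs $(r,e)\in\mathbb F_2^2$, as shown. We write $(i,r,e)$ for the $i$-th position of copy $(r,e)$, and we call $i$ its \emph{column}. Each of the three separators forms a class on its own. The remaining classes are the pairs
\begin{equation}\label{eq:rungs}
\big\{\,(i,0,e),\ (i,1,e+\chi_T(i))\,\big\}\qquad\text{for $i\in\{1,\ldots,N\}$ and $e\in\mathbb F_2$,}
\end{equation}
where $\chi_T$ is the characteristic function of $T$. The linked positions of $w(u,T)$ are exactly the positions $(i,0,0)$ with $i\in T$.

A position in one of the columns $2,\ldots,N-1$ is called \emph{inner}. The other $11$ positions, namely the separators and the ends of the copies, are called \emph{outer}. The tests $\Same$ and $\Prev$ fail everywhere, because of the separators. It follows that the view of a position does not depend on $T$, and that the view of an inner position $(i,r,e)$ does not depend on $e$.

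\begin{lemma}\label{lem:twist}
Consider finitely many data walking automata, with at most $s$ states in total, all of which accept $w(u,T)$. Every set $I\subseteq\{2,\ldots,N-1\}$ with $|I|>11s$ has a nonempty subset $J$ such that all these automata accept $w(u,T\mathbin{\triangle}J)$.
\end{lemma}

\begin{proof}
For each automaton choose a shortest accepting run on $w(u,T)$. These runs do not repeat configurations, so together they contain at most $11s$ configurations at outer positions. Each run begins with such a configuration. Cutting the runs at all of them, we obtain $\ell\le 11s$ \emph{segments}.

For $i\in I$, let $v_i\in\mathbb F_2^{\ell}$ be the vector that records, for each segment, the parity of the number of class moves that it makes in column $i$. Since $|I|>\ell$, these vectors are linearly dependent. So there is a nonempty $J\subseteq I$ with
\[
\sum_{i\in J}v_i=0.
\]
This says that every segment makes an even number of class moves in the columns of $J$.

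Fix one of the runs. For each of its configurations, let $t\in\mathbb F_2$ be the parity of the number of class moves made so far in the columns of $J$. By the choice of $J$, we have $t=0$ whenever the position is outer. Modify the run by replacing each position $(i,r,e)$ with $(i,r,e+t)$, keeping the states and the visits to separators. Outer positions are unchanged, and therefore all views are unchanged. We check that every move of the run is still a correct move in $w(u,T\mathbin{\triangle}J)$.
\begin{itemize}
\item A global move does not change $t$. If one of its endpoints is outer, then $t=0$ and neither endpoint is modified. Otherwise both endpoints lie in the same copy $(r,e)$, and both are sent to the copy $(r,e+t)$.
\item A class move in a column $i\notin J$ does not change $t$. It is sent to one of the two pairs~\eqref{eq:rungs} of that column, and these are the same for $T$ and for $T\mathbin{\triangle}J$.
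\item A class move in a column $i\in J$ changes $t$. So the difference between the last coordinates of its endpoints changes from $\chi_T(i)$ to $\chi_T(i)+1=\chi_{T\triangle J}(i)$, as required by~\eqref{eq:rungs}.
\end{itemize}
A step that stays in place still does so. The modified run is therefore an accepting run on $w(u,T\mathbin{\triangle}J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walking}]
Suppose that an automaton with $s$ states recognizes $L_{\mathrm{none}}$, and let $N=11s+3$. The automaton accepts $w(a^N,\emptyset)$. By Lemma~\ref{lem:twist} it accepts $w(a^N,J)$ for some nonempty $J$, although this word has a linked position.

Now suppose that $L_{\mathrm{last}}$ is a Boolean combination of the languages of $m$ automata, with $s$ states in total. Choose $u$ so that its inner columns contain intervals
\[
I_1<I_2<\cdots<I_{m+1}
\]
of size $11s+1$, where $I_j$ is labelled by $a$ for odd $j$ and by $b$ for even $j$. Let $T_0=\emptyset$. Given $T_{j-1}\subseteq I_1\cup\cdots\cup I_{j-1}$, apply Lemma~\ref{lem:twist} to the set $I_j$ and to those automata which accept $w(u,T_{j-1})$. This gives a nonempty $J_j\subseteq I_j$, and we put $T_j=T_{j-1}\cup J_j$.

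For $j\ge1$ the last linked position of $w(u,T_j)$ has its column in $I_j$. Hence, for all $j\ge0$, this word belongs to $L_{\mathrm{last}}$ if and only if $j$ is odd. Let $A_j\subseteq\{1,\ldots,m\}$ be the set of automata that accept $w(u,T_j)$. By construction
\[
A_0\subseteq A_1\subseteq\cdots\subseteq A_{m+1},
\]
so $A_{j-1}=A_j$ for some $j$. No Boolean combination of the automata distinguishes the corresponding two words, which is a contradiction.
\end{proof}

\section{Fixpoint logic}\label{sec:mu}

\begin{definition}[$\mu$-calculus on data words~\cite{CM14}]
Formulas are given by the grammar
\[
\varphi\ ::=\ \alpha\ \mid\ \neg\alpha\ \mid\ Z\ \mid\ \varphi\vee\varphi\ \mid\ \varphi\wedge\varphi\ \mid\ \mathsf M\varphi\ \mid\ \mu Z.\varphi\ \mid\ \nu Z.\varphi,
\]
where $\alpha$ is a local test, $Z$ is a variable and $\mathsf M$ is a move. A formula denotes a set of positions. The formula $\mathsf M\varphi$ holds at a position if $\mathsf M$ is defined there and leads to a position satisfying $\varphi$, while $\mu$ and $\nu$ denote least and greatest fixpoints. A sentence defines the language of data words whose first position satisfies it. The \emph{$\nu$-fragment} consists of the formulas without $\mu$.
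\end{definition}

Sentences of the full calculus are closed under negation by the usual dualities, because the absence of a move can be tested locally. Every language of the $\nu$-fragment is recognized by a data automaton~\cite{CM14,CM15}. The converse fails, even if least fixpoints are allowed as well.

\begin{theorem}\label{thm:mu}
The language $L_{\mathrm{disj}}$ from Example~\ref{ex:disjoint} is not definable in the $\mu$-calculus on data words. In particular, the $\nu$-fragment is strictly less expressive than data automata.
\end{theorem}

We use the standard evaluation game. Fix a formula $\varphi$ with distinct bound variables, a data word, and a valuation of the free variables. The vertices of the game are pairs $(x,\theta)$ of a position and a subformula. Eve chooses a disjunct at a disjunction, and Adam chooses a conjunct at a conjunction. From a fixpoint formula or its variable, the play proceeds to the body of that fixpoint. None of these steps changes the position. From $(x,\mathsf M\theta)$ the play proceeds to $(\mathsf M(x),\theta)$, and Eve loses if the move is undefined. At a test, a negated test or a free variable the play ends, and Eve wins if it holds at $x$.

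We rely on the following classical fact~\cite{EJ}; see also~\cite{BW}. One can assign priorities to the subformulas, independently of the data word, so that the following holds when Eve wins the infinite plays whose highest priority seen infinitely often is even. The formula $\varphi$ is true at $x$ if and only if Eve wins from $(x,\varphi)$, and then she has a positional winning strategy.

Let $D$ be a nonempty finite set of data values. Fix a data word $\pad$ that lists the elements of $D$, each with the label $\#$. A \emph{$D$-word} is a data word that uses only values from $D$, and that begins and ends with $\pad$. If $u$ and $v$ are $D$-words, then in $uv$ the views of the positions of $u$ do not depend on $v$, and vice versa. Exactly $|D|+1$ edges cross from $u$ to $v$. One is the global edge, which we name $*$. The others are the class edges, which we name by their data values.

The next lemma summarizes a positional strategy by its detours, as Vardi~\cite{Vardi} does for two-way alternating automata.

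\begin{lemma}\label{lem:crossing}
For every sentence $\varphi$ there is a constant $c$ with the following property. For every $D$, the pairs $(u,v)$ of $D$-words such that $uv$ satisfies $\varphi$ can be divided into at most $2^{c|D|^2}$ groups, so that if $(u,v)$ and $(u',v')$ are in the same group, then $uv'$ satisfies $\varphi$.
\end{lemma}

\begin{proof}
All plays below start from the first position and the formula $\varphi$. A \emph{port} is a pair consisting of a name in $D\cup\{*\}$ and a subformula. When a play passes from one half of the word to the other, it does so through a port, given by the edge used and the subformula reached. The port and the direction determine the vertex reached.

For each pair $(u,v)$ as in the statement, fix a positional winning strategy $\sigma$ for Eve. The \emph{record} of the pair consists of:
\begin{itemize}
\item the ports through which some play consistent with $\sigma$ enters $v$;
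\item the triples $(p,h,q)$ such that some play consistent with $\sigma$ makes a visit to $v$ that enters through $p$, has highest priority $h$, and leaves through $q$.
\end{itemize}
There are $O(|D|)$ ports, and thus $2^{O(|D|^2)}$ records. We group the pairs by their records.

Let $(u,v)$ and $(u',v')$ have the same record, with strategies $\sigma$ and $\sigma'$. On $uv'$, let Eve follow $\sigma$ in $u$ and $\sigma'$ in $v'$. Consider a maximal play $\pi$ consistent with this strategy. We convert it into a play on $uv$ consistent with $\sigma$, treating its visits to $v'$ from first to last.

Suppose that everything before some visit has been converted. Then the port through which this visit enters belongs to the record. So some play on $u'v'$ consistent with $\sigma'$ enters $v'$ through the same port. Since $\sigma'$ is positional, that play can be continued by our visit. If the visit never leaves $v'$, then $\pi$ shares its tail with a maximal play consistent with $\sigma'$, and so Eve wins $\pi$. Otherwise the triple of the visit belongs to the record. We then replace the visit by a visit to $v$ that is consistent with $\sigma$ and has the same triple.

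If all visits get replaced, we obtain a maximal play on $uv$ consistent with $\sigma$. It has the same last vertex as $\pi$, or the same highest priority seen infinitely often. Eve wins $\pi$ in this case too.
\end{proof}

In the rest of this section and in the next one, $D$ is a set of $2n$ data values, identified with $\{1,\ldots,n\}\times\{0,1\}$. For a label $a$ and $x\in\{0,1\}^n$, we write $a[x]$ for the data word with all labels equal to $a$ and with data values $(1,x_1),\ldots,(n,x_n)$.

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
Write $\bar y$ for the bitwise complement of $y$. The words $a[x]$ and $b[\bar y]$ have no common data value if and only if $x=y$. For $E\subseteq\{0,1\}^n$ define the $D$-words
\[
u_E=\pad\cdot\prod_{x\in E}\big(a[x]\cdot\pad\big),\qquad
v_E=\pad\cdot\prod_{y\notin E}\big(b[\bar y]\cdot\pad\big).
\]
Then $u_Ev_{E'}\notin L_{\mathrm{disj}}$ if and only if $E\subseteq E'$.

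If $L_{\mathrm{disj}}$ were definable, then some sentence $\varphi$ would define its complement. It would be satisfied by $u_Ev_E$ for each of the $2^{2^n}$ sets $E$. For large $n$, Lemma~\ref{lem:crossing} puts the pairs $(u_E,v_E)$ and $(u_{E'},v_{E'})$ in the same group for some $E\neq E'$. Then both $u_Ev_{E'}$ and $u_{E'}v_E$ satisfy $\varphi$, which gives $E\subseteq E'\subseteq E$, a contradiction.
\end{proof}

\section{The reversal hierarchy}\label{sec:hierarchy}

A formula is \emph{forward} if all of its moves are forward, and \emph{backward} if all of them are backward. In either case it is called \emph{one-way}.

\begin{definition}[Bounded reversal fragment~\cite{CM14}]
Let $\BR_0$ consist of the Boolean combinations of local tests. Let $\BR_{k+1}$ consist of the sentences $\psi(\varphi_1,\ldots,\varphi_m)$ obtained by substituting sentences $\varphi_i\in\BR_k$ for the free variables of a one-way formula $\psi$. The union of these levels is $\BR$.
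\end{definition}

\begin{theorem}\label{thm:hierarchy}
For every $k\ge1$, some language is definable in $\BR_k$ and not in $\BR_{k-1}$.
\end{theorem}

We will show that one level of a sentence can be evaluated with one round of short messages between the two halves of a word. We then define in $\BR_k$ a problem for which no round can be saved.

Fix a one-way formula $\psi$, a data word and a valuation of the free variables. The \emph{colour} of a position $x$ is the set of subformulas $\theta$ such that Eve wins from $(x,\theta)$. The colour determines whether $\psi$ holds at $x$, and the number of colours depends only on $\psi$.

\begin{lemma}\label{lem:colours}
For a backward formula, the colour of a position is a function of:
\begin{itemize}
\item the truth values, at that position, of the tests and free variables of the formula;
\item which backward moves are defined there, and the colours of the positions they lead to.
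\end{itemize}
The symmetric statement holds for forward formulas.
\end{lemma}

\begin{proof}
A play stays at its position until it makes a move. The winning condition ignores finite prefixes, so from that moment the winner can be read off the colour of the new position.
\end{proof}

In a \emph{protocol}, Alice and Bob hold private inputs and communicate in rounds. In each round both of them send a message of a fixed length. A message may depend on the input of its sender and on all messages of the earlier rounds.

\begin{lemma}\label{lem:protocol}
For every $\varphi\in\BR_k$ there is a constant $c$ such that for every $D$ there is a $k$-round protocol with messages of $c|D|$ bits, which does the following. If Alice and Bob hold $D$-words $u$ and $v$, then at the end each of them knows which of their own positions satisfy $\varphi$ in $uv$.
\end{lemma}

\begin{proof}
For $k=0$, the players know the views of their positions. For $\psi(\varphi_1,\ldots,\varphi_m)\in\BR_{k+1}$, they first run the protocols for $\varphi_1,\ldots,\varphi_m$ in parallel. Suppose that $\psi$ is backward; the other case is symmetric. By Lemma~\ref{lem:colours}, Alice can compute the colours of all her positions. In one more round she sends the colours at the left ends of the $|D|+1$ crossing edges. Now Bob can compute the colours of his positions.
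\end{proof}

Let $U=\{0,1\}^n$. An instance of \emph{pointer chasing} has layers $0,\ldots,k$. Layer $0$ is an element $x_0\in U$, and layer $i\ge1$ is a table $f_i:U\to U$. Alice holds layer $i$ if $k-i$ is even, and Bob holds it otherwise. Put $x_i=f_i(x_{i-1})$. The \emph{answer} is the first bit of $x_k$. The next lemma is a weak form of known lower bounds~\cite{PS,NW}. We include a proof, along the usual lines, because our rounds are simultaneous.

\begin{lemma}\label{lem:pointer}
Fix $k$ and $c$. For large $n$, there is no $k$-round protocol with messages of $cn$ bits whose messages determine the answer.
\end{lemma}

\begin{proof}
Let $N=2^n$. Consider a set $\mathcal X$ of inputs of one player, and a table $f$ of that player. Call $y$ \emph{frequent} at $x$ if at least a fraction $1/(2N^2)$ of $\mathcal X$ has $f(x)=y$. Call $x$ \emph{free} if more than $N/2$ values are frequent at $x$.

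\begin{claim}\label{claim:free}
If $\mathcal X$ has density $\delta$ among all inputs of the player, then at most $\log_2(2/\delta)$ arguments are not free.
\end{claim}

\begin{proof}
By a union bound over the $N^2$ pairs $(x,y)$, at least half of $\mathcal X$ has a frequent value at every argument. If $p$ arguments are not free, then the inputs with this property have density at most $2^{-p}$. Hence $\delta/2\le2^{-p}$.
\end{proof}

Fix a protocol. For $j=0,\ldots,k$ we construct a set of inputs for each player, of density at least $\big(2^{-cn}/(2N^2)\big)^j$, so that:
\begin{itemize}
\item on the product of the two sets, the first $j$ rounds and the values $x_0,\ldots,x_{j-1}$ are constant;
\item for more than $N/2$ values $y$, at least a fraction $1/(2N^2)$ of the set of the player who holds layer $j$ gives $x_j=y$.
\end{itemize}
For $j=0$ we take all inputs. Let $j<k$, let $P$ hold layer $j$, and let $P'$ be the other player, who holds $f_{j+1}$. On the current product, each message of round $j+1$ depends only on the input of its sender.

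First restrict the set of $P'$ to the inputs that give its most popular message. By Claim~\ref{claim:free}, only $O(n)$ arguments of $f_{j+1}$ are now not free, which is less than $N/2$ for large $n$. So some value $y$ from the second condition is free. Restrict the set of $P$ to the inputs with $x_j=y$, and then to those that give the most popular message among them. The two sets satisfy the requirements for $j+1$, the second one because $y$ is free.

For $j=k$ all messages are constant, while $x_k$ takes more than $N/2$ values. Both answers occur among these values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
The labels are $\#,t,s_0,\ldots,s_k$. We encode an instance of pointer chasing by the following blocks. Layer $0$ gives the block $s_0[x_0]$. A layer $i\ge1$ gives, for each $x\in U$, the block
\[
\underbrace{s_i[f_i(x)]\cdot t[x]}_{\text{if Alice holds the layer}}\qquad\text{or}\qquad
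\underbrace{t[x]\cdot s_i[f_i(x)]}_{\text{if Bob holds the layer}}.
\]
In layer $k$ we keep only those blocks where $f_k(x)$ has first bit $1$. Each player lists their own blocks, with $\pad$ before and after each of them. (A player with no blocks writes $\pad$.) This yields $D$-words $u$ for Alice and $v$ for Bob.

Write $\F\varphi$ for $\mu Z.(\varphi\vee\X Z)$, and $\Fc\varphi$ for $\mu Z.(\varphi\vee\Xc Z)$. Let $\varphi_0=s_0$. If Alice holds layer $i\ge1$, let
\[
\varphi_i\ =\ s_i\wedge\mu Z.\Big(\#\vee\big((s_i\vee\Fc\varphi_{i-1})\wedge\X Z\big)\Big).
\]
If Bob holds it, we use the same definition with $\Y,\Yc$ in place of $\X,\Xc$, leaving the subformula $\varphi_{i-1}$ as it is. Thus $\varphi_i\in\BR_i$.

We claim that for $i\ge1$, the sentence $\varphi_i$ holds in $uv$ exactly at the $s_i$-positions of the block of layer $i$ with argument $x_{i-1}$, if that block is present. Indeed, by induction (or by definition, if $i=1$), the positions satisfying $\varphi_{i-1}$ lie in the half of the other player, and their data values are those of $t[x_{i-1}]$. At an $s_i$-position of the block with argument $x$, the sentence $\varphi_i$ therefore says that every data value of $t[x]$ occurs in $t[x_{i-1}]$. This is equivalent to $x=x_{i-1}$.

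Consequently, $uv$ satisfies $\F\varphi_k$ if and only if the answer is $1$. Since Alice holds layer $k$, the sentence $\F\varphi_k$ is a forward formula applied to $\varphi_{k-1}$, and so it belongs to $\BR_k$. Suppose that a sentence of $\BR_{k-1}$ defines the same language. By Lemma~\ref{lem:protocol}, Alice knows the answer after $k-1$ rounds with messages of $O(n)$ bits. She can announce it in round $k$, contradicting Lemma~\ref{lem:pointer}.
\end{proof}

\section{Comparing neighbouring positions}\label{sec:neighbours}

Colcombet and Manuel show that the test $\Same$ is equivalent to $\nu Z.\X\Yc Z$~\cite[Sec.~3]{CM14}. This formula changes direction at every step. We show that an unbounded number of such changes is necessary.

\begin{theorem}\label{thm:neighbours}
No sentence of $\BR$ that avoids the tests $\Same$ and $\Prev$ defines the language ``some two consecutive positions have the same data value''.
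\end{theorem}

In particular, no such sentence $\varphi$ is equivalent to $\Same$ or to $\Prev$, since otherwise $\F\varphi$ would define this language.

For the proof we use data words with a single label and an even number of positions. The positions are grouped into \emph{slots}, where slot $j$ consists of the \emph{source} $2j-1$ and the \emph{target} $2j$. A \emph{wiring} is a partial injective function $\pi$ on slots such that $\pi(j)\ge j$. It describes the data word where the source of $j$ and the target of $\pi(j)$ form a class, and all other classes are singletons. This word belongs to the language of the theorem if and only if $\pi$ has a fixed point.

A \emph{frame of size $n$} consists of sets of slots $A<B<C$ with $|A|=|C|\ge n$ and $|B|\ge n$, and a wiring $\pi_0$ without fixed points, whose domain avoids $A\cup B$ and whose image avoids $B\cup C$. A \emph{completion} of the frame is a wiring of the form $\pi_0\cup\rho$, where
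\[
\rho:A\cup B\to B\cup C
\]
is a bijection. All completions have the same domain and the same image, so they agree on all local tests other than $\Same$ and $\Prev$. A frame \emph{settles} a sentence if the sentence holds at the same positions in all completions. One frame \emph{refines} another if all of its completions are completions of the other.

\begin{lemma}\label{lem:frames}
Let $\psi$ be a one-way formula that avoids $\Same$ and $\Prev$ and has at most $h$ colours, and let $n\ge1$. If a frame of size $2hn$ settles $\varphi_1,\ldots,\varphi_m$, then it is refined by a frame of size $n$ that settles $\psi(\varphi_1,\ldots,\varphi_m)$.
\end{lemma}

\begin{proof}
Reversing the word exchanges sources with targets, and turns frames into frames. So we may assume that $\psi$ is backward.

We build a completion by going through the slots $j\in B$ from left to right, and choosing $\rho^{-1}(j)$. When we reach $j$, all class edges that end to the left of it have been chosen. The tests and the sentences $\varphi_i$ do not depend on the completion. By Lemma~\ref{lem:colours}, the colour of the source of $j$ is therefore already determined; we call it the colour of $j$. We proceed as follows.
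\begin{itemize}
\item If fewer than $n$ earlier slots of $B$ have this colour, let $\rho^{-1}(j)$ be a slot of $A$ on which $\rho$ is still undefined.
\item Otherwise let $\rho^{-1}(j)$ be an earlier slot of $B$ with this colour, on which $\rho$ is still undefined.
\end{itemize}
The first case occurs at most $hn$ times, so $A$ does not run out. In the second case there are always exactly $n$ candidates: the first $n$ slots of a colour each add a candidate, and each later slot uses one and adds one. At the end, $\rho$ is undefined on $|A|=|C|$ slots of $A\cup B$, and we map these bijectively to $C$. The resulting completion $\pi$ has no fixed points.

Some colour is taken by at least $2n$ slots of $B$. Let $A'$ be the first $n$ of them, let $B'$ be the others, and let $C'=\pi(A'\cup B')\cap C$. By construction, $\pi$ maps $A'\cup B'$ onto $B'\cup C'$. So $A'<B'<C'$, together with the restriction of $\pi$ to the slots outside $A'\cup B'$, is a frame of size $n$ that refines the given one.

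A completion of the new frame can differ from $\pi$ only in the class predecessors of the targets in $B'\cup C'$. Each such predecessor is an earlier position, and it is the source of a slot in $A'\cup B'$. Under $\pi$, all these sources have the same colour. Lemma~\ref{lem:colours} and induction from left to right show that every completion has the same colours as $\pi$. Hence the new frame settles $\psi(\varphi_1,\ldots,\varphi_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neighbours}]
Consider a sentence of $\BR$ that avoids $\Same$ and $\Prev$. It is built from some number $r$ of one-way formulas, each with at most $h$ colours. Start with a frame of size $(2h)^r$ in which $\pi_0$ is empty, and apply Lemma~\ref{lem:frames} to these formulas from the innermost to the outermost. A refinement still settles everything that was settled before, so we obtain a frame of size $1$ that settles the whole sentence.

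The increasing bijection from $A\cup B$ to $B\cup C$ gives a completion of this frame without fixed points. The identity on $B$, together with any bijection from $A$ to $C$, gives a completion with a fixed point. Exactly one of the two data words is in the language, and the sentence does not distinguish them.
\end{proof}

\end{document}
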